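# A Counting Proof of the Asymptotic Spectral Efficiency of Multi-antenna Links with Limited Tx CSI

Claude

*Autonomous unpublished manuscript*

## Abstract

A short, self-contained proof is given of the theorem of Govindasamy, Bliss and Staelin on the limiting spectral efficiency of a multi-antenna link whose transmitter knows only its own channel. A calculation with a $2\times2$ matrix shows that, for outage at threshold $z$, an interferer of power $p$ is exactly equivalent to a coin toss. With probability $pz/(1+pz)$ it costs the receiver one antenna, and otherwise it is harmless. The fixed-point equation of the theorem then says that the mean number of antennas lost equals the number available. The only limit theorem needed is the Chernoff bound for sums of independent scalars. The theorem is obtained in full, including the limits of the largest channel eigenvalues, and its deviation probabilities are found to be exponentially small.

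## I. INTRODUCTION

A receiver with many antennas can use them both to collect signal power and to reject interference. When the numbers of antennas and interferers grow in proportion, the Signal-to-Interference-plus-Noise-Ratio (SINR) of the best linear receiver approaches a constant, determined by the fixed-point equation of Tse and Hanly [2].

Govindasamy, Bliss and Staelin [1] studied networks in which each transmitter (Tx) has Channel-State-Information (CSI) for its own link only, and sends $M$ streams on the strongest modes of that link. Their main result [1, Theorem 1] gives the almost-sure limit of the spectral efficiency. Their proof places the spectral efficiency between two bounds. It then imports the convergence of the bounds from Bai and Silverstein [4], the value of the limit from Hanly and Tse [3], and the limits of the largest Wishart eigenvalues from the random matrix literature.

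The main contribution of this article is a proof that needs none of these results. Its central step, Lemma 1, removes one interferer from the outage probability with no error term. Repeating that step leaves a sum of independent random variables.

There are two established routes to the limiting SINR. The first is the resolvent method of [5] and [6], on which [2]–[4] build. Yaskov [7] gives a particularly short version for equal powers. Proofs of this kind compare quadratic forms with the trace of a resolvent, bound the change in that trace when an interferer is deleted, and pass to the limit in an equation that holds only approximately.

The second route is closer to ours. Gao, Smith and Clark [8] and Gao and Smith [9] found the exact SINR distribution in Rayleigh fading by reducing Khatri's expression [10], which involves a hypergeometric function of matrix arguments (see the account in [11, Section III-A]). Ben Sik Ali, Cardinal and Gagnon [11] averaged this distribution over a Poisson field of interferers and obtained a Poisson tail. Zhu, Govindasamy and Hwang [12] used such a tail to prove convergence in probability in Poisson networks with single-antenna transmitters. Thus the exact distribution (Lemma 2 below) and the idea of taking limits in it are both known.

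What is new here, to our knowledge, is Lemma 1 and the resulting proof. The exact distribution follows from the lemma by a short induction, without matrix densities or special functions, and none of the resolvent estimates is needed. The argument relies on complex Gaussian fading, which is the hypothesis of [1]. It does not recover the non-Gaussian results of [4]–[7].

Two further ingredients are borrowed. As in [1], an isotropic vector is represented as a normalized Gaussian vector. The limit of the largest Wishart eigenvalue goes back to Geman [14], and we prove the version we need by the bidiagonal reduction used by Silverstein [13].

Section II describes the model, and Section III proves the main theorem. Section IV deduces the result of [1] for spatially distributed networks, and Section V concludes. The three lemmas are proved in the Appendix.

We write $\mathbf A^\dagger$ for the conjugate transpose and $|\mathbf A|$ for the determinant. A random vector or matrix is called *standard* if its entries are Independent Identically Distributed (IID) $\mathcal{CN}(0,1)$ variables. Multiplication by a fixed unitary matrix preserves this property, and the squared magnitude of each entry is exponential with mean one.

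## II. SYSTEM MODEL

### A. General One-to-One Network

The network has $n+1$ links. Link 1 is the representative link, and the other $n$ transmitters interfere with it. Receivers have $N$ antennas. Transmitters have $K$ antennas and send $M$ streams, where $M\le K\le N$. Limits are taken as $N\to\infty$ with
$$M \text{ fixed},\qquad nM/N=c>0,\qquad K/N\to d\in[0,1].$$
The case $d=0$ includes constant $K$.

The channel from transmitter $i$ to receiver 1 is $\sqrt{\gamma_i}\,\mathbf H_i$, where $\mathbf H_i$ is a standard $N\times K$ matrix and $\gamma_1$ is fixed. The noise power per antenna is $N\bar\sigma^2$ with $\bar\sigma^2>0$. Zero noise is treated at the end of Section III.

Transmitter $i$ gives power $P_{ij}\ge0$ to stream $j$, with $\sum_jP_{ij}\le P_M$. The power vectors of the interferers are IID, with arbitrary dependence within each vector, and $P_{ij}$ has distribution function $F_j$. Their path-losses are IID with distribution function $\Psi$ and are independent of the powers. For $x\ge0$ define
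$$H(x)=\frac1M\sum_{j=1}^M\Pr\{\gamma_2P_{2j}\le x\}=\frac1M\sum_{j=1}^M\int\Psi(x/\tau)\,dF_j(\tau),\tag{1}$$
where $\Psi(x/0)=1$. No moment of $\Psi$ is assumed finite.

Let $\mathcal F$ denote the collection of all path-losses, all powers, and the channels from transmitters to their own receivers. The cross channels $\mathbf H_2,\dots,\mathbf H_{n+1}$, which the transmitters do not know, are independent of each other and of $\mathcal F$.

### B. Spatially Distributed Network

Here the interferers are IID and uniform on a disk of radius $R$ centered at receiver 1, with $n=\pi\rho R^2$. A transmitter at distance $r_i$ has path-loss $\gamma_i=G_tr_i^{-\alpha}$, where $\alpha>2$. The link length $r_1$ is fixed, and $\bar\sigma^2=\sigma^2N^{-\alpha/2}$. This model is used only in Section IV.

### C. Mode of Convergence

For a constant $x$, write $X_N\xrightarrow{e}x$ if $\Pr\{|X_N-x|>\epsilon\}$ decays exponentially in $N$ for every $\epsilon>0$. For matrices of fixed size this is meant entrywise. The property depends only on the distribution of each $X_N$. By the union bound, it is preserved by continuous functions of finitely many sequences, however they depend on each other. By the Borel–Cantelli lemma, it implies convergence with probability 1.

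We use the Chernoff bound in the following form. If $S_N$ is a sum of at most $CN$ independent non-negative variables $Y$, each with $E[e^{Y/2}]\le C$, then
$$\Pr\{|S_N-E[S_N]|>\epsilon N\}\le2e^{-\kappa N},\qquad \kappa=\kappa(\epsilon,C)>0.\tag{2}$$
This follows from Markov's inequality, since $\log E[e^{t(Y-E[Y])}]=O(t^2)$ uniformly for $|t|\le1/4$.

## III. PARALLELIZED SYSTEM

### A. Parallelized Transmissions and the Cost of an Interferer

Transmitter $i$ uses the covariance matrix $\mathbf T_i=\mathbf V_i\mathbf P_i\mathbf V_i^\dagger$. Here $\mathbf P_i=\mathrm{diag}(P_{i1},\dots,P_{iM})$, and the columns of $\mathbf V_i$ are the $M$ leading right singular vectors of its own channel. The spectral efficiency of link 1 is
$$C_1=\log_2\left|\mathbf I+\gamma_1\mathbf H_1\mathbf T_1\mathbf H_1^\dagger\mathbf R^{-1}\right|,\tag{3}$$
where
$$\mathbf R=N\bar\sigma^2\mathbf I+\sum_{i=2}^{n+1}\sum_{j=1}^M\gamma_iP_{ij}\,\mathbf h_{ij}\mathbf h_{ij}^\dagger\tag{4}$$
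and $\mathbf h_{ij}$ is column $j$ of $\mathbf H_i\mathbf V_i$. Given $\mathcal F$, the $\mathbf h_{ij}$ in (4) are independent standard vectors, because each $\mathbf V_i$ has orthonormal columns.

Let $\lambda_j$ be the $j$-th largest eigenvalue of $\frac1N\mathbf H_1\mathbf H_1^\dagger$, and let $\boldsymbol\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_M)$. Then $\mathbf H_1\mathbf V_1=\sqrt N\,\mathbf U\boldsymbol\Lambda^{1/2}$, where $\mathbf U$ has $M$ orthonormal columns and is determined by $\mathcal F$. The identity $|\mathbf I+\mathbf{AB}|=|\mathbf I+\mathbf{BA}|$ turns (3) into an $M\times M$ determinant:
$$C_1=\log_2\left|\mathbf I+\gamma_1\mathbf P_1\boldsymbol\Lambda\mathbf Q\right|,\qquad \mathbf Q=N\,\mathbf U^\dagger\mathbf R^{-1}\mathbf U.\tag{5}$$

The effect of one rank-one term of (4) is described by the next lemma, proved in Appendix A.

*Lemma 1:* Let $\mathbf A$ be a fixed positive definite $N\times N$ matrix, and let $\mathbf g,\mathbf h\in\mathbb C^N$ be independent and standard. Let $\mathbf J$ be a function of $\mathbf h$ whose $N-1$ columns form an orthonormal basis of $\mathbf h^\perp$. Put
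$$Z(p)=\mathbf g^\dagger(\mathbf A+p\,\mathbf h\mathbf h^\dagger)^{-1}\mathbf g,\qquad Z(\infty)=\mathbf g^\dagger\mathbf J(\mathbf J^\dagger\mathbf A\mathbf J)^{-1}\mathbf J^\dagger\mathbf g,$$
with $Z(\infty)=0$ if $N=1$. Then for $p\ge0$, $z>0$ and $q=pz/(1+pz)$,
$$\Pr\{Z(p)>z\}=(1-q)\Pr\{Z(0)>z\}+q\Pr\{Z(\infty)>z\}.\tag{6}$$

Note that $Z(0)$ is the SINR without the interferer, while $Z(\infty)$ is the SINR of a receiver that gives up one dimension to null it. Applying (6) to each interferer in turn gives the following, as shown in Appendix B.

*Lemma 2:* Let $\mathbf g,\mathbf h_1,\dots,\mathbf h_L\in\mathbb C^N$ be independent and standard. For constants $s,z>0$ and $p_1,\dots,p_L\ge0$,
$$\Pr\Big\{\mathbf g^\dagger\Big(s\mathbf I+\sum_{k=1}^Lp_k\mathbf h_k\mathbf h_k^\dagger\Big)^{-1}\mathbf g>z\Big\}=\Pr\Big\{\Pi+\sum_{k=1}^LB_k<N\Big\}.\tag{7}$$
The variables on the right are independent, $\Pi$ is Poisson with mean $sz$, and $B_k$ is Bernoulli with mean $p_kz/(1+p_kz)$.

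Equation (7) is the formula of [8] in probabilistic form. The sum on the right can be read as the number of antennas lost to noise and interference.

### B. Asymptotic Spectral Efficiency

The following is Theorem 1 of [1], with exponential convergence added.

*Theorem 1:* In the model of Section II-A, the equation
$$\bar\sigma^2\beta+c\int_0^\infty\frac{x\beta}{1+x\beta}\,dH(x)=1\tag{8}$$
has a unique non-negative solution $\beta$. Let $\lambda^*=(1+\sqrt d)^2$, which equals $1$ for constant $K$, and let
$$C_1^*=\sum_{j=1}^M\log_2\left(1+\lambda^*P_{1j}\gamma_1\beta\right).\tag{9}$$
Then $C_1-C_1^*\to0$. Moreover, $\lambda_1,\dots,\lambda_M$ converge to $\lambda^*$, and the empirical distribution function of the received interference powers converges to $H(x)$ at each $x$. All these limits hold in the sense of $\xrightarrow{e}$, and hence with probability 1.

*Proof:* Let
$$\phi(z)=\bar\sigma^2z+c\int_0^\infty\frac{xz}{1+xz}\,dH(x).$$
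This function is continuous and increases strictly from $0$ to $\infty$, so (8) has a unique solution $\beta>0$.

Fix $z>0$, and let $\mathbf g$ be a standard vector independent of everything else. Apply Lemma 2 to (4) given $\mathcal F$, and then average:
$$\Pr\{\mathbf g^\dagger\mathbf R^{-1}\mathbf g>z\}=\Pr\{X_N<N\},\qquad X_N=\Pi+\sum_{i=2}^{n+1}\Big(\sum_{j=1}^MB_{ij}\Big).\tag{10}$$
Here $\Pi$ is a sum of $N$ independent Poisson variables with mean $\bar\sigma^2z$. The $n$ inner sums are at most $M$. They are independent of $\Pi$ and of each other, because each involves the received powers of only one interferer. By (1), $E[X_N]=N\phi(z)$, so (2) gives $X_N/N\xrightarrow{e}\phi(z)$. The probability in (10) is therefore exponentially close to $1$ when $z<\beta$, and to $0$ when $z>\beta$. That is,
$$\mathbf g^\dagger\mathbf R^{-1}\mathbf g\xrightarrow{e}\beta.\tag{11}$$

Given $\mathcal F$, the distribution of $\mathbf R$ is invariant under unitary conjugation, so $\mathbf u^\dagger\mathbf R^{-1}\mathbf u$ has the same distribution for every unit vector $\mathbf u$. For a fixed unit vector $\mathbf x\in\mathbb C^M$, comparing $\mathbf u=\mathbf{Ux}$ with $\mathbf u=\mathbf g/\|\mathbf g\|$ shows that
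$$\mathbf x^\dagger\mathbf Q\mathbf x\quad\text{is distributed as}\quad\frac{\mathbf g^\dagger\mathbf R^{-1}\mathbf g}{\|\mathbf g\|^2/N}.$$
By (11) and (2), $\mathbf x^\dagger\mathbf Q\mathbf x\xrightarrow{e}\beta$. Taking $\mathbf x$ to be $\mathbf e_j$, $(\mathbf e_j+\mathbf e_k)/\sqrt2$ and $(\mathbf e_j+\sqrt{-1}\,\mathbf e_k)/\sqrt2$ for $j\ne k$ gives
$$\mathbf Q\xrightarrow{e}\beta\,\mathbf I.\tag{12}$$

Lemma 3 below gives $\boldsymbol\Lambda\xrightarrow{e}\lambda^*\mathbf I$. Since $\mathbf P_1$ is bounded, substitution in (5) yields $C_1-C_1^*\xrightarrow{e}0$.

Finally, the number of interfering streams with $\gamma_iP_{ij}\le x$ has mean $nMH(x)$ and is a sum of $n$ independent terms in $[0,M]$. The claim about $H$ thus follows from (2). ∎

*Lemma 3:* If $M\le K\le N$ and $K/N\to d\in[0,1]$, then $\lambda_j\xrightarrow{e}(1+\sqrt d)^2$ for $j=1,\dots,M$.

*Proof:* See Appendix C.

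Equation (12) also determines the SINR of each stream. As in [1], this is any value between the SINR obtained by nulling the other $M-1$ streams of link 1 and the SINR obtained in their absence:
$$\frac{\gamma_1P_{1j}\lambda_j}{(\mathbf Q^{-1})_{jj}}\le\mathrm{SINR}_j\le\gamma_1P_{1j}\lambda_j\,\mathbf Q_{jj}.\tag{13}$$
Both bounds converge to $\gamma_1P_{1j}\lambda^*\beta$.

Note that the proof of (11) needs only the independence of the inner sums in (10) and the limit $E[X_N]/N\to\phi(z)$. It therefore also covers deterministic path-losses whose empirical distribution converges weakly to $\Psi$. By conditioning, the almost-sure limit of $C_1$ holds for any received powers, independent of the cross channels, whose empirical distribution converges weakly to $H$ with probability 1.

If $\bar\sigma^2=0$, equation (8) has a solution exactly when $c(1-H(0))>1$, and the same proof then applies. Indeed, letting $s\downarrow0$ gives (7) with $\Pi=0$, where the quadratic form is read as its increasing limit. By (2), outside an event of exponentially small probability at least $N$ received powers are non-zero, so that $\mathbf R$ is invertible.

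## IV. APPLICATION TO SPATIALLY DISTRIBUTED NETWORKS

Theorem 2 of [1] follows by a change of variables. Write $P_j$ for a random variable with distribution function $F_j$, and let $b=(\pi\rho N/n)^{\alpha/2}$, which is a constant.

*Theorem 2:* In the model of Section II-B, $N^{-\alpha/2}\,\mathrm{SINR}_j\to P_{1j}\lambda^*G_tr_1^{-\alpha}\beta$ with probability 1, where $\beta$ is the unique positive solution of
$$\begin{aligned}&\frac{2\pi^2\rho(G_t\beta)^{2/\alpha}}{\alpha}\csc\Big(\frac{2\pi}{\alpha}\Big)\sum_{j=1}^ME\big[P_j^{2/\alpha}\big]\\&\quad-\frac{2\pi\rho\beta G_t^{2/\alpha}}{\alpha}\sum_{j=1}^ME\left[P_j^{2/\alpha}\int_0^{G_tbP_j}\frac{\tau^{-2/\alpha}}{1+\tau\beta}\,d\tau\right]+\sigma^2\beta=1.\end{aligned}\tag{14}$$

*Proof:* Multiplying $\mathbf R$ by $N^{\alpha/2}$ divides both bounds in (13) by $N^{\alpha/2}$. The noise power becomes $N\sigma^2$. The path-loss of interferer $i$ becomes $G_tb\,\xi_i^{-\alpha/2}$, where $\xi_i=r_i^2/R^2$ is uniform on $[0,1]$. This distribution does not depend on $N$, so Section III applies, and (8) reads
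$$\sigma^2\beta+\frac nN\sum_{j=1}^ME\left[\int_0^1\frac{G_tbP_j\beta}{\xi^{\alpha/2}+G_tbP_j\beta}\,d\xi\right]=1.$$
With $\tau=G_tbP_j\xi^{-\alpha/2}$, the second term becomes
$$\frac{2\pi\rho\beta G_t^{2/\alpha}}{\alpha}\sum_{j=1}^ME\left[P_j^{2/\alpha}\int_{G_tbP_j}^\infty\frac{\tau^{-2/\alpha}}{1+\tau\beta}\,d\tau\right].$$
The same integral over $(0,\infty)$ equals $\pi\beta^{2/\alpha-1}\csc(2\pi/\alpha)$, which gives (14). ∎

After the order of integration is exchanged, (14) is equation (29) of [1] with two misprints corrected. There the second term lacks the factor $G_t^{2/\alpha}$, which is present in [1, (77)], and its nested integrals are printed as a product.

## V. SUMMARY AND CONCLUSIONS

The limiting spectral efficiency of [1] has been derived from elementary linear algebra and the Chernoff bound. At threshold $z$, an interfering stream of power $p$ costs one antenna with probability $pz/(1+pz)$, and the noise costs a Poisson number of antennas. The constant $\beta$ is the threshold at which the mean total cost is $N$. An interferer can cost at most $M$ antennas, which explains why heavy-tailed path-losses and correlated stream powers need no separate treatment.

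## APPENDIX

### A. Proof of Lemma 1 on the Cost of One Interferer

Consider the $2\times2$ matrix
$$\mathbf W=[\mathbf g\ \ \mathbf h]^\dagger\mathbf A^{-1}[\mathbf g\ \ \mathbf h].$$
With probability 1, $W_{12}\neq0$, so its eigenvalues satisfy $\mu>\nu\ge0$. Put $w=W_{11}$, so that $W_{22}=\mu+\nu-w>0$.

Given $\mu$ and $\nu$, the variable $w$ is uniform on $[\nu,\mu]$. Indeed, multiplying $[\mathbf g\ \ \mathbf h]$ on the right by an independent, uniformly distributed $2\times2$ unitary matrix changes neither its distribution nor the eigenvalues of $\mathbf W$. Hence, given the eigenvalues, $w$ is distributed as $\nu+(\mu-\nu)|v_1|^2$ for an isotropic unit vector $\mathbf v\in\mathbb C^2$. The variable $|v_1|^2$ has the form $Y_1/(Y_1+Y_2)$ with $Y_1,Y_2$ IID exponential, so it is uniform on $[0,1]$. (This classical fact is Archimedes' theorem on the zones of a sphere.)

Next,
$$\begin{aligned}Z(p)&=w-\frac{p|W_{12}|^2}{1+pW_{22}}=\frac{w+p\mu\nu}{1+p(\mu+\nu-w)},\\ Z(\infty)&=w-\frac{|W_{12}|^2}{W_{22}}=\frac{\mu\nu}{\mu+\nu-w}.\end{aligned}\tag{15}$$
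The first line is the Sherman–Morrison formula. The second holds because $Z(\infty)$ is the squared length of the projection of $\mathbf A^{-1/2}\mathbf g$ onto the column space of $\mathbf A^{1/2}\mathbf J$, which is $(\mathbf A^{-1/2}\mathbf h)^\perp$.

Put $z'=\mu+\nu-\mu\nu/z$. Clearing denominators in (15) gives
$$\begin{aligned}Z(0)>z&\iff w>z,\\ Z(\infty)>z&\iff w>z',\\ Z(p)>z&\iff w>(1-q)z+qz'.\end{aligned}\tag{16}$$
Since
$$z'-\mu=\frac\nu z(z-\mu),\qquad z'-\nu=\frac\mu z(z-\nu),$$
the points $z$ and $z'$ lie together in one of the intervals $(-\infty,\nu]$, $[\nu,\mu]$ and $[\mu,\infty)$. On each of these, the function $t\mapsto\Pr\{w>t\mid\mu,\nu\}$ is affine. By (16), equation (6) therefore holds given $\mu$ and $\nu$. Averaging completes the proof. ∎

### B. Proof of Lemma 2 on the Number of Antennas Lost

We use induction on $L$, for all $N$ at once. For $N=0$, both sides of (7) are taken to be zero.

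If $L=0$, the left side is $\Pr\{\|\mathbf g\|^2>sz\}$. This equals $\Pr\{\Pi<N\}$, because $\|\mathbf g\|^2$ is distributed as the $N$-th arrival time of a unit-rate Poisson process.

If $L\ge1$, let
$$\mathbf A=s\mathbf I+\sum_{k<L}p_k\mathbf h_k\mathbf h_k^\dagger,\qquad X=\Pi+\sum_{k<L}B_k.$$
Apply Lemma 1 given $\mathbf A$, with $\mathbf h=\mathbf h_L$ and $p=p_L$, and average over $\mathbf A$. By the induction hypothesis, $\Pr\{Z(0)>z\}=\Pr\{X<N\}$.

Given $\mathbf h_L$, the vectors $\mathbf J^\dagger\mathbf g$ and $\mathbf J^\dagger\mathbf h_k$ for $k<L$ are independent and standard in $\mathbb C^{N-1}$, and
$$\mathbf J^\dagger\mathbf A\mathbf J=s\mathbf I+\sum_{k<L}p_k(\mathbf J^\dagger\mathbf h_k)(\mathbf J^\dagger\mathbf h_k)^\dagger.$$
The induction hypothesis thus also gives $\Pr\{Z(\infty)>z\}=\Pr\{X<N-1\}$. Hence the left side of (7) equals
$$(1-q)\Pr\{X<N\}+q\Pr\{X<N-1\}=\Pr\{X+B_L<N\},$$
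as required. ∎

### C. Proof of Lemma 3 on the Largest Channel Eigenvalues

We first reduce $\mathbf H_1$ to bidiagonal form, as in [13]. Multiply it on the left by a unitary matrix that turns its first column into a non-negative multiple of $\mathbf e_1$. Then rotate columns $2,\dots,K$ so that their part of the first row has its norm in the first position and zeros elsewhere. Each rotation depends only on the entries being reduced, so the remaining $(N-1)\times(K-1)$ block is again standard.

Repeating this shows that $\sqrt{\lambda_1},\dots,\sqrt{\lambda_K}$ are the singular values of a $K\times K$ upper bidiagonal matrix $\mathbf D$, with diagonal entries $x_k\ge0$ and superdiagonal entries $y_k\ge0$. Here $Nx_k^2$ and $Ny_k^2$ are sums of $N-k+1$ and $K-k$ independent unit exponentials respectively, and we set $y_K=0$. By (2) and a union bound,
$$\max_{k\le K}\left(\Big|x_k^2-\frac{N-k+1}{N}\Big|+\Big|y_k^2-\frac{K-k}{N}\Big|\right)\xrightarrow{e}0.\tag{17}$$
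The upper bound follows from the triangle inequality:
$$\sqrt{\lambda_1}=\|\mathbf D\|\le\max_kx_k+\max_ky_k\xrightarrow{e}1+\sqrt d.$$

For the lower bound, $\sqrt{\lambda_M}$ is at least the $M$-th singular value of any submatrix of $\mathbf D$. If $d=0$, the leading $M\times M$ submatrix converges to $\mathbf I$ by (17), and we are done.

If $d>0$, fix a positive integer $\ell$. By (17), the leading $M\ell\times M\ell$ submatrix converges, in the sense of $\xrightarrow{e}$, to the bidiagonal matrix $\mathbf D_\ell$ with $1$ on the diagonal and $\sqrt d$ above it. Split the coordinates into $M$ consecutive blocks of length $\ell$, and let $\mathbf v$ be constant on each block. Then $\mathbf D_\ell\mathbf v$ agrees with $(1+\sqrt d)\mathbf v$ except possibly at the last coordinate of each block, so
$$\|\mathbf D_\ell\mathbf v\|^2\ge(1-1/\ell)(1+\sqrt d)^2\|\mathbf v\|^2.$$
These vectors form an $M$-dimensional space. By the min–max principle, the $M$-th singular value of $\mathbf D_\ell$ is at least $(1+\sqrt d)\sqrt{1-1/\ell}$. Since $\ell$ is arbitrary, the lemma follows. ∎
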